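\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{corollary}[theorem]{\bf Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\bf Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\LL}{\mathsf L}
\newcommand{\vv}{\mathsf v}
\newcommand{\ww}{\mathsf w}
\newcommand{\oR}{\overline R}
\newcommand{\ff}{\mathfrak f}
\newcommand{\mm}{\mathfrak m}
\newcommand{\pp}{\mathfrak p}
\newcommand{\cc}{\mathfrak c}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}

\begin{document}

\title{On elasticities and sets of lengths of finitely generated domains}
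\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a domain which is finitely generated over $\Z$ or over a field. We prove that $R$ is fully elastic: each rational number strictly between $1$ and the elasticity of $R$ is the elasticity of an element. This covers all orders in algebraic number fields and all coordinate rings of affine varieties. Moreover, we show that either the Structure Theorem for Sets of Lengths holds for $R$ or every finite nonempty subset of $\N_{\ge 2}$ is a set of lengths of $R$, and we decide between the two cases in terms of the class group of the integral closure and the conductor. In particular, an affine curve over an algebraically closed field either has a factorial coordinate ring or realizes all these sets.
\end{abstract}

\maketitle

\section{Introduction}\label{1}

All monoids in this article are commutative and cancellative, and the arithmetic of a domain $R$ is that of its monoid $R^\bullet$ of nonzero elements. We call a domain \emph{finitely generated} if it is a finitely generated algebra over $\Z$ or over some field. Orders in algebraic number fields and coordinate rings of affine varieties are the basic examples.

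For a nonzero non-unit $a$ of a noetherian domain $R$, let $\LL(a)$ be the set of all $k$ such that $a$ is a product of $k$ irreducibles. This \emph{set of lengths} is finite and nonempty. The quotient $\rho(a)=\max\LL(a)/\min\LL(a)$ is the \emph{elasticity} of $a$, and $\rho(R)$ is the supremum of all $\rho(a)$. Early work on $\rho(R)$ is surveyed in \cite{An97}. Kainrath \cite{Ka05} characterized its finiteness for finitely generated rings, and recent computations for orders can be found in \cite{KM26}.

Chapman, Holden, and Moore \cite{CHM06} asked which numbers occur as elasticities of elements. One calls $R$ \emph{fully elastic} if every rational $q$ with $1<q<\rho(R)$ does. Krull domains are fully elastic by a theorem of Geroldinger and Zhong \cite{GZ19}. On the other hand, a one-dimensional local noetherian domain with $\rho(R)>1$ never is \cite[Theorem 5.5]{GSZ17}. Zhong \cite{Zh19} proved full elasticity for locally finitely generated monoids whose asymptotic elasticities have infimum $1$, and for two classes of weakly Krull monoids (see also \cite{GK22} for monoids of ideals). For orders in number fields, his results apply if the elasticity is finite or if the order is seminormal. They do not apply to an order such as $\Z[25i]$, or to general singular varieties. Our first theorem answers the question for all finitely generated domains.

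\begin{theorem}\label{thm1}
Every finitely generated domain is fully elastic.
\end{theorem}

For most of these domains much more is true. We say that $R$ has a \emph{full system of sets of lengths} if every finite nonempty subset of $\N_{\ge2}$ is a set of lengths of $R$.

\begin{theorem}\label{thm2}
Let $R$ be a finitely generated domain with integral closure $\oR$ and conductor $\ff=(R:\oR)$. Consider the following condition.
\begin{itemize}
\item[{\rm (F)}] The divisor class group of $\oR$ is finite, and either $\oR/\ff$ is finite or $\oR=k'+\ff$ for a subfield $k'$ of $\oR$.
\end{itemize}
\begin{enumerate}
\item If {\rm (F)} fails, then $R$ has a full system of sets of lengths.
\item If {\rm (F)} holds, then $R$ has a finite set of distances and satisfies the Structure Theorem for Sets of Lengths.
\end{enumerate}
\end{theorem}

The second part follows quickly from the theory of C-monoids, and the point is that there is nothing between the two extremes. The closest earlier results are two theorems of Kainrath. He proved that a Krull monoid with infinite class group and prime divisors in all classes has a full system \cite{Ka99a}, and he found prime divisors in all classes for large families of finitely generated domains \cite{Ka99b}. Our Proposition \ref{3.3} is a version of the latter result with congruence conditions, valid without separability assumptions. However, prime divisors need not exist in all classes. The class group of $\mathbb C[X,Y]/(Y^2-X^5-1)$ is an abelian surface, in which the classes of prime ideals form a curve. We therefore replace prime divisors by divisors whose proper parts avoid a given finite set of classes.

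The difficult case of Theorem \ref{thm1} is that of orders with infinite elasticity. There we do not compute any set of lengths. Instead we deform elements in such a way that $\max\LL(a)-\min\LL(a)$ cannot jump over a value.

Section \ref{2} collects the background. We prove Theorem \ref{thm2} in Section \ref{3} and Theorem \ref{thm1} in Section \ref{4}.

\section{Background on monoids, domains, and their arithmetic}\label{2}

We follow the terminology of \cite{GH06}. We write $\N$ for the positive integers, $\N_0=\N\cup\{0\}$, and $[a,b]$ for discrete intervals. ``Almost all'' means all but finitely many.

\smallskip\noindent
{\bf Monoids.} Let $H$ be a BF-monoid, that is, an atomic monoid whose sets of lengths are finite. We denote by $\mathcal L(H)$ its system of sets of lengths, and we call
\[
\ww(a)=\max\LL(a)-\min\LL(a)
\]
the \emph{width} of $a\in H$. The \emph{set of distances} of $H$ consists of the differences of consecutive elements of the sets $L\in\mathcal L(H)$. The \emph{Structure Theorem for Sets of Lengths} holds for $H$ if all these sets are almost arithmetical multiprogressions with a common bound and with differences from a finite set \cite[Chapter 4]{GH06}. We call $H$ \emph{locally finitely generated} if, for each $a\in H$, the monoid of divisors of powers of $a$ is finitely generated up to units. Sets of lengths are preserved by transfer homomorphisms and by passage to divisor-closed submonoids.

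Let $G$ be an abelian group, $\mathcal F(G)$ the free abelian monoid of sequences over $G$, and $\sigma(S)$ the sum of a sequence $S$. For a monoid $T$ and a homomorphism $\iota\colon T\to G$ which vanishes on units, we set
\[
\mathcal B(G,T,\iota)=\{St\in\mathcal F(G)\times T\mid \sigma(S)+\iota(t)=0\}.
\]
For trivial $T$ this is the monoid $\mathcal B(G)$ of zero-sum sequences. We use the following published results.

\begin{proposition}\label{2.1}~
\begin{enumerate}
\item If $G$ is an infinite abelian group, then $\mathcal B(G)$ has a full system of sets of lengths \cite{Ka99a}.
\item Krull monoids are fully elastic \cite[Theorem 3.1]{GZ19}.
\item A locally finitely generated monoid with a prime element is fully elastic {\rm(}a special case of \cite[Theorem 1.1]{Zh19}{\rm)}.
\item Let $R$ be a noetherian domain with conductor $\ff\neq0$ such that $\oR/\ff$ and the divisor class group of $\oR$ are finite. Then $R$ has a finite set of distances and satisfies the Structure Theorem for Sets of Lengths \cite[Theorems 2.11.9, 3.3.4, and 4.6.6]{GH06}.
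\end{enumerate}
\end{proposition}

\smallskip\noindent
{\bf Finitely generated domains.} Let $R$ be a finitely generated domain with quotient field $K\neq R$. Then $\oR$ is a finite $R$-module, its maximal ideals all have height $\dim R$, and its height-one primes contract to height-one primes of $R$. A \emph{prime divisor} is a height-one prime $P$ of $\oR$, and $\vv_P$ is its valuation. We write divisors additively. The divisor of a nonzero element or ideal $J$ of $\oR$ is $\dv J=\sum\vv_P(J)P$. We need three classical facts.
\begin{itemize}
\item[(U)] If $R$ is finitely generated over $\Z$, then $R^\times$ and $\oR^\times$ are finitely generated groups. If $R$ is finitely generated over a field $k$ and $k'$ is the algebraic closure of $k$ in $K$, then $k'\subset\oR$ is finite over $k$ and $\oR^\times/k'^\times$ is finitely generated \cite[Chapter 2]{La83}.
\item[(H)] Let $A$ be an infinite domain finitely generated over $\Z$, a polynomial ring in finitely many (at least one) variables over a field, or an infinite finitely generated field. Let $F$ be its quotient field. Given finitely many polynomials $\Psi_i(X,Y)\in F[X,Y]$ which are irreducible over $F(X)$ and separable in $Y$, there are infinitely many $x\in A$ such that all $\Psi_i(x,Y)$ are irreducible over $F$ \cite[Section 13.4]{FJ08}.
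\item[(D)] If $R$ is one-dimensional and finitely generated over $\Z$, then $K$ is a global field and $\Pic(R)$ is a quotient of a ray class group. Hence $\Pic(R)$ is finite and each of its classes contains a maximal ideal coprime to $\ff$ (see \cite[Sections 2.11 and 8.9]{GH06}).
\end{itemize}

We end the section with three lemmas. The first goes back to \cite{BCCKW06}.

\begin{lemma}\label{2.2}
Let $H$ be a BF-monoid with a prime element $p$. Suppose that, for each $d\in\N$, there are non-units $x$ of arbitrarily large elasticity with $d\mid\ww(x)$. Then every rational $q>1$ is the elasticity of an element of $H$.
\end{lemma}

\begin{proof}
Let $q=a/b$ with $a,b\in\N$, and choose $x$ with $\ww(x)=(a-b)m$ for some $m\in\N$ and $\rho(x)\ge q$. Then $j=bm-\min\LL(x)\ge0$, and $\LL(xp^j)=j+\LL(x)$ has minimum $bm$ and maximum $am$.
\end{proof}

\begin{lemma}\label{2.3}
Let $k$ be a field which is not finitely generated, $k_0$ a finitely generated subfield, and $\delta\in\N$. Then infinitely many $c\in k$ are not roots of any nonzero polynomial over $k_0$ of degree at most $\delta$.
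\end{lemma}

\begin{proof}
Otherwise, after enlarging $k_0$, every element of $k$ has degree at most $\delta$ over $k_0$. By the primitive element theorem, the maximal separable subextension $k_s$ is finite over $k_0$. In characteristic $0$ we have $k=k_s$. In characteristic $p$ we have $k\subset k_s^{1/q}$ for some power $q$ of $p$, and $k_s^{1/q}$ is finite over the finitely generated field $k_s$. In both cases $k$ is finitely generated, a contradiction.
\end{proof}

The next lemma extends a theorem of Brandis \cite{Br65}, in which $C$ is a field and $\kappa=E$. Results of this kind were applied to Picard groups of singular curves in \cite{Wi89}.

\begin{lemma}\label{2.4}
Let $k$ be an infinite field, $E$ a finitely generated field extension of $k$, $C\supsetneq E$ a finite commutative $E$-algebra, and $\kappa\subsetneq C$ a subfield which is a finite extension of $k$. Then the group $C^\times/E^\times\kappa^\times$ is not finitely generated.
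\end{lemma}

\begin{proof}
If $E/k$ has a transcendence basis $t_1,\dots,t_m$ with $m\ge1$, we replace $k$ by $k(t_1^2,t_2,\dots,t_m)$ and $\kappa$ by the proper subfield $\kappa(t_1^2,t_2,\dots,t_m)$ of $C$. So we may suppose that $C$ is finite over $k$.

Regard $C^\times$, $E^\times$, and $\kappa^\times$ as affine algebraic groups over $k$. Both $E$ and $\kappa$ have dimension at most $\frac12\dim_kC$, and both contain $k$. Hence the image of $E^\times\times\kappa^\times$ has smaller dimension than $C^\times$. The quotient is an affine algebraic group of positive dimension, so there is a nontrivial algebraic representation $\tau\colon C^\times\to\mathrm{GL}_n$ over $k$ which is trivial on $E^\times$ and $\kappa^\times$.

Assume that the assertion is false. Then the entries of all matrices $\tau(x)$ with $x\in C^\times$ lie in a finitely generated subring $A$ of $k$. Restricting a nonconstant entry to a suitable line, we obtain a nonconstant $\phi\in k(X)$ with $\phi(c)\in A$ for almost all $c\in k$. After a fractional linear substitution, $\phi=P/Q$ with coprime polynomials such that $\deg P\le\deg Q$ and $\deg Q\ge1$. Enlarging $A$, we may suppose that $P,Q\in A[X]$ and that they generate the unit ideal of $A[X]$.

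Almost every $c\in k$ is a root of the nonzero polynomial $P-\phi(c)Q\in A[X]$. Thus $k$ is finitely generated by Lemma \ref{2.3}, and we may suppose that it is the quotient field of $A$. For almost all $c\in A$ we have $Q(c)\mid P(c)$ in $A$, and hence $Q(c)\in A^\times$. Choose a prime $\ell>\deg Q$ different from the characteristic. By (U), the group $A^\times/(A^\times)^\ell$ has a finite set of representatives $u_i$. The polynomials $Y^\ell-u_iQ(X)$ are irreducible and separable, but for almost every $c\in A$ one of the $Y^\ell-u_iQ(c)$ has a root. This contradicts (H).
\end{proof}

\section{Domains with a full system of sets of lengths}\label{3}

This section contains the proof of Theorem \ref{thm2}. Throughout, $R$ is a finitely generated domain with quotient field $K\ne R$ and conductor $\ff$. We begin with the substitute for the existence of prime divisors in all classes.

\begin{definition}
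Let $\mathcal P$ be a set, $G$ an abelian group, and $D\mapsto[D]$ a homomorphism from the monoid $\N_0^{(\mathcal P)}$ of effective divisors on $\mathcal P$ to $G$. We say that $\mathcal P$ is \emph{rich} in $G$ if, for each $g\in G$ and each finite $\Phi\subset G$, there is an effective $D\neq0$ with $[D]=g$ such that $[D']\notin\Phi$ whenever $0<D'<D$.
\end{definition}

Clearly $\mathcal P$ is rich if every class contains an element of $\mathcal P$.

\begin{lemma}\label{3.2}
If $\mathcal P$ is rich in an infinite group $G$, then the monoid of effective divisors of class $0$ has a full system of sets of lengths.
\end{lemma}

\begin{proof}
By Proposition \ref{2.1}.1, it suffices to realize $\LL(B)$ for a given $B=g_1\cdot\ldots\cdot g_\ell\in\mathcal B(G)$. Choose successively nonzero effective divisors $D_1,\dots,D_\ell$ with $[D_i]=g_i$ such that no $D'$ with $0<D'<D_i$ has its class in the finite set
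\[
\Phi_i=\Big\{-\sum_{h<i}[E_h]-\sum_{j\in I}g_j\ \Big|\ 0\le E_h\le D_h,\ I\subset[i+1,\ell]\Big\}.
\]
Suppose that $0\le E_i\le D_i$ for all $i$ and $\sum[E_i]=0$. Then $E_i\in\{0,D_i\}$ for all $i$, because the largest index $i$ violating this would satisfy $[E_i]\in\Phi_i$. Every decomposition of $D=\sum D_i$ into effective divisors arises by distributing the primes of each $D_i$ among the summands. Hence the decompositions of $D$ into nonzero divisors of class $0$ are precisely those coming from partitions of $B$ into zero-sum sequences. The same holds for each summand, so atoms correspond to atoms and $\LL(D)=\LL(B)$.
\end{proof}

\begin{proposition}\label{3.3}
Suppose that $\dim R\ge2$, or that $R$ is finitely generated over an infinite finitely generated field. Let $J$ be a nonzero ideal of $\oR$, $a\in\oR$, and $E=\dv(a\oR+J)$. Then there is a nonzero $f\in a+J$ such that $\dv f-E$ is a prime divisor.
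\end{proposition}

\begin{proof}
Choose a polynomial subring $A\subset R$ over $\Z$ or over the base field (possibly in no variables) such that $K$ has transcendence degree one over the quotient field $F$ of $A$. By our hypothesis, (H) applies to $A$.

We use the following observation twice. If $y\in K$ is transcendental over $F$, then there is a nonzero $h\in A[y]$ such that $\oR[y,1/h]$ is finite over $A[y,1/h]$. By going down, height-one primes of the former ring contract to height-one primes of the latter, and each fibre has at most $[K:F(y)]$ elements. Taking $y\in R$, we find a bound $N$ such that at most $N$ prime divisors lie over any given nonzero prime ideal of $A$. Since $A$ has only finitely many prime ideals of index at most $N$, the set $\mathcal S$ of prime divisors $P$ with $|A/(P\cap A)|\le N$ is finite.

\smallskip\noindent
{\bf Step 1. A pencil.} Choose a prime divisor $Q$ with $Q\cap A=0$ and $\vv_Q(J)=0$. Choose $b\in J$ with $\vv_Q(b)=1$ and $\vv_P(b)>\vv_P(E)$ for all $P$ in $\mathcal S$ or in the support of $E$. Then $\vv_P(b)>\vv_P(E)$ for all $P\ni b$.

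We may assume that $\vv_P(a)=\vv_P(E)$ for all $P\ni b$. Indeed, if this fails at $P$, then $\vv_P(J)=\vv_P(E)$. We then add to $a$ an element of $J$ which has value $\vv_P(E)$ at $P$ and value larger than $\vv_{P'}(E)$ at all other $P'\ni b$.

Put $\phi=a/b$. Since $\vv_Q(\phi)=-1$, this element is transcendental over $F$. For $c\in A$, the element $f=a-cb$ has value $\vv_P(E)$ at each $P\ni b$. It remains to find $c\in A$ such that $\phi-c$ has exactly one zero $P\not\ni b$, and such that this zero is simple.

\smallskip\noindent
{\bf Step 2. Exceptional zeros.} Take $h\in A[\phi]$ as in the observation, and let $\mathcal T$ be the finite set of prime divisors $P\not\ni b$ with $\vv_P(h)>0$. For $P\in\mathcal T$, the set of $c\in A$ with $\vv_P(\phi-c)>0$ is empty or a coset of $P\cap A$. As $\mathcal T\cap\mathcal S=\emptyset$, these cosets do not exhaust the residue classes of any prime ideal of finite index. Moreover, a coset of a subgroup of finite index is not covered by finitely many cosets of subgroups of infinite index (B.\,H.~Neumann's lemma). Together with the Chinese remainder theorem, this gives $c_0\in A$ outside all these cosets.

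Let $a_0\in A$ be a nonzero element of all the nonzero ideals $P\cap A$ with $P\in\mathcal T$. Let $e=1$ if $K$ has characteristic $0$, and let $e$ be the characteristic otherwise. We consider
\[
c=c_0+(a_0x)^e\qquad\text{with }x\in A.
\]
For almost all $x$, we have $h(c)\neq0$ and no $P\in\mathcal T$ is a zero of $\phi-c$. Since $\phi-c$ is a prime element of $A[\phi]$, the zeros $P\not\ni b$ of $\phi-c$ then correspond to the extensions to $K$ of the place $\phi=c$ of $F(\phi)$. In particular, they satisfy $P\cap A=0$.

\smallskip\noindent
{\bf Step 3. The zeros are simple.} There are a nonzero $h_1\in\oR$ and a derivation $\partial$ of $\oR[1/h_1]$ such that $\partial(\phi-c)$ is nonzero and independent of $x$. In characteristic $0$, take $\partial=d/d\phi$ over $F$. In characteristic $p$, we have $\vv_Q(\phi-c_0)=-1$, so $\phi-c_0\notin K^p$ and $d(\phi-c_0)\ne0$ in $\Omega_{K/\mathbb F_p}$. The module $\Omega_{\oR/\mathbb F_p}$ is the quotient of a free module by a finitely generated submodule, so it becomes free after inverting some $h_1$. A suitable coordinate gives $\partial$.

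A multiple zero $P\not\ni bh_1$ of $\phi-c$ is a zero of $\partial(\phi-c)$. So the multiple zeros lie in a finite set independent of $x$. A prime divisor with $P\cap A=0$ is a zero of $\phi-c$ for at most one $c$. Hence all zeros $P\not\ni b$ are simple for almost all $x$.

\smallskip\noindent
{\bf Step 4. There is one zero.} Let $K_s$ be the maximal separable subextension of $K/F(\phi)$. Let $\Psi(\phi,Y)$ be the minimal polynomial of a primitive element of $K_s$ which is integral over $F[\phi]$. The polynomial $\Psi(c_0+(a_0X)^e,Y)$ is separable in $Y$, and it is irreducible over $F(X)$ because a purely inseparable base extension preserves the irreducibility of a separable polynomial. By (H), $\Psi(c,Y)$ is irreducible for infinitely many $x\in A$. For these $x$, the place $\phi=c$ has exactly one extension to $K_s$, and hence to $K$.
\end{proof}

Next we turn to curves over the remaining infinite fields, where the conclusion of Proposition \ref{3.3} may fail.

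\begin{proposition}\label{3.4}
Suppose that $R$ is a one-dimensional finitely generated algebra over a field $k$ which is not finitely generated. If $\Pic(R)$ is infinite, then the set of maximal ideals coprime to $\ff$ is rich in $\Pic(R)$.
\end{proposition}

\begin{proof}
Let $X$ be the integral projective curve over $k$ which contains $U=\Spec R$ as an open subset and is regular at the points $\infty_1,\dots,\infty_r$ of $X\setminus U$. Then $\Pic(R)$ is the quotient of $\Pic(X)$ by the classes of these points. Replacing $k$ by its finite extension $H^0(X,\OO_X)\subset R$, we may suppose that $h^0(\OO_X)=1$. Put $\gamma=h^1(\OO_X)$. If $\gamma=0$, then each line bundle of degree $0$ has a nonzero section and is therefore trivial, which would make $\Pic(R)$ finite. Thus $\gamma\ge1$.

Fix a nonzero section of the dualizing sheaf $\omega_X$. Let $Z$ be the finite set consisting of the points $\infty_i$, the singular points, and the regular points at which this section vanishes. By Serre duality,
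\begin{equation}\label{eq1}
h^1(\OO_X(D'))=h^0(\omega_X(-D'))\le\gamma-1
\end{equation}
for every effective divisor $D'\neq0$ supported outside $Z$. Choose $N\in\N$ such that $h^1$ vanishes for all line bundles of degree at least $N$.

Let $g\in\Pic(R)$ and a finite set $\Phi\subset\Pic(R)$ be given. Lift $g$ to a globally generated line bundle $M$ on $X$ with $\deg M\ge2N$, and put $V=H^0(X,M)$. Then $n=\dim V=\deg M+1-\gamma$, and we may suppose that $n\ge2$. Fix $\delta\in\N$ with
\begin{equation}\label{eq2}
\binom{\delta+n-1}{n-1}>(\delta+1)^{n-2}.
\end{equation}
There is a finitely generated subfield $k_0\subset k$ and a model of $X$ over $k_0$ to which the following line bundles descend: $M$, all $\OO_X(\infty_i)$, and one lift of each element of $\Phi$. Then every line bundle whose image in $\Pic(R)$ lies in $\Phi$ descends as well. The model defines a $k_0$-structure on $V$. For $z\in Z$, the sections vanishing at $z$ lie in a hyperplane of $V$, and we enlarge $k_0$ so that these finitely many hyperplanes are defined over $k_0$.

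By Lemma \ref{2.3}, we can choose the coordinates of a section $f\in V$ successively so that no nonzero polynomial over $k_0$ of degree at most $\delta$ vanishes at $f$. Then $D=\dv f$ is a nonzero effective divisor of class $g$ supported outside $Z$.

Assume that $D=D'+D''$ with nonzero effective divisors and $[D']\in\Phi$. Put $M'=\OO_X(D')$, $M''=\OO_X(D'')$, $n'=h^0(M')$, and $n''=h^0(M'')$. One of the two bundles has degree at least $N$. Hence Riemann--Roch and \eqref{eq1} give
\[
n'+n''\le\deg M+2-2\gamma+(\gamma-1)=n .
\]
The section $f$ lies in the image of the multiplication map $H^0(M')\times H^0(M'')\to V$. This map is defined over $k_0$, because $M'$ and $M''\cong M\otimes M'^{-1}$ descend. It pulls forms of degree $\delta$ on $V$ back to forms of bidegree $(\delta,\delta)$, and the latter span a space of dimension at most $(\delta+1)^{n'+n''-2}\le(\delta+1)^{n-2}$. By \eqref{eq2}, a nonzero form of degree $\delta$ over $k_0$ vanishes on the image. This contradicts the choice of $f$.
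\end{proof}

Now let $\Sigma$ be a set of prime ideals of $R$ which are minimal over $\ff$, and suppose that it contains all those of height one. Put
\[
S=R^\bullet\setminus\bigcup_{\pp\in\Sigma}\pp,\qquad
G_\Sigma=\Z^{(\mathcal P)}/\dv(R_S^\times),
\]
where $\mathcal P$ is the set of prime divisors meeting $S$. No $P\in\mathcal P$ contains $\ff$. Each $P\in\mathcal P$ occurs in the divisor of an element of $S$, so every class of $G_\Sigma$ contains an effective divisor. If $\dim R=1$, then $G_\Sigma=\Pic(R)$.

\begin{lemma}\label{3.5}
If $G_\Sigma$ is infinite, then $R$ has a full system of sets of lengths.
\end{lemma}

\begin{proof}
Let $\mathfrak a\supset\ff$ be the annihilator of the $R$-module $(R_S\cap\oR)/R$. It meets $S$, and hence it lies in no height-one prime of $R$. The Artin--Rees lemma, applied to this submodule of $\oR/R$, gives an $n\in\N$ such that $\cc=\mathfrak a^n\oR$ satisfies
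\[
\cc\cap R_S\subset R,\qquad \cc\cap S\neq\emptyset,\qquad\dv\cc=0 .
\]
Let $\mathcal P'=\{P\in\mathcal P\mid P\subset\cc\}$, and let $H'$ be the monoid of effective divisors on $\mathcal P'$ of class $0$. Any $x\in R_S^\times$ with $0\ne\dv x\in H'$ lies in $\cc\cap R_S$, hence in $S$. Therefore $H=\{x\in S\mid\dv x\in H'\}$ is divisor-closed in $R^\bullet$ and $\dv\colon H\to H'$ is a transfer homomorphism. By Lemma \ref{3.2}, it suffices to show that $\mathcal P'$ is rich in $G_\Sigma$.

If $\dim R=1$, then $\cc=\oR$ and $\mathcal P'=\mathcal P$. In this case $R$ is not finitely generated over $\Z$, by (D). So either Proposition \ref{3.4} finishes the proof, or Proposition \ref{3.3} applies. The latter also applies if $\dim R\ge2$.

In the remaining cases, let $E$ be an effective divisor on $\mathcal P$ and $I$ the divisorial ideal of $\oR$ with $\dv I=E$. Choose $a\in S\cap\cc I$ and put $J=\ff\cc I$. Then $\dv(a\oR+J)=E$, so there is an $f\in a+J$ with $\dv f=E+P$ for a prime divisor $P$. We have $f\in S\cap\cc I$. Thus $P\in\mathcal P$ and $P=f(\oR:I)\subset\cc$. Hence $\mathcal P'$ meets the class $-[E]$, which was arbitrary.
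\end{proof}

\begin{lemma}\label{3.6}
Let $\Sigma$ be the set of all primes of $R$ which are minimal over $\ff$. If $G_\Sigma$ is finite and $\oR/\ff$ is infinite, then $\oR=k'+\ff$ for a subfield $k'$ of $\oR$.
\end{lemma}

\begin{proof}
Put $A=R_S$ and $B=\oR_S$. These rings are semilocal, and $B/A$ has finite length. Some $\pp\in\Sigma$ has an infinite residue field, so $B/A$ is infinite. The homomorphism $\dv\colon B^\times\to G_\Sigma$ has kernel $A^\times\oR^\times$, whence $B^\times/A^\times\oR^\times$ is finite.

Choose a chain $A=A_0\subsetneq A_1\subsetneq\dots\subsetneq A_n=B$ of minimal ring extensions. By \cite{FO70}, the conductor $\mm_i=(A_{i-1}:A_i)$ is a maximal ideal of $A_{i-1}$. Put $E_i=A_{i-1}/\mm_i$ and $C_i=A_i/\mm_i$. The map $A_i^\times\to C_i^\times$ is surjective, and at least one $E_i$ is infinite.

If $R$ were finitely generated over $\Z$, then $B^\times/A^\times$ and its subquotients $C_i^\times/E_i^\times$ would be finitely generated by (U). This contradicts Lemma \ref{2.4} with $k=\kappa=E=E_i$. So $R$ is finitely generated over an infinite field $k$.

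Let $k'$ be as in (U), and consider the fields $\kappa_i=k'\cap A_i$. The group $A_i^\times/A_{i-1}^\times\kappa_i^\times$ embeds in $B^\times/A_{i-1}^\times k'^\times$, which is finitely generated. Hence so is $C_i^\times/E_i^\times\kappa_i^\times$, and Lemma \ref{2.4} gives $C_i=\kappa_i$. Thus
\[
A_i=\kappa_i+\mm_i\quad\text{and}\quad\kappa_{i-1}\subsetneq\kappa_i\qquad\text{for all }i\in[1,n].
\]
For $i<n$, both $\mm_i$ and $\mm_{i+1}$ are maximal ideals of $A_i$. If they were distinct, then $A_i$ and $A_{i+1}$ would have the same localization at $\mm_i$. Then $\kappa_{i+1}$ would embed over $k$ in $A_i/\mm_i\cong\kappa_i$, which is impossible. So all $\mm_i$ are equal to one ideal $\mm\subset A$ of $B$, with $B=k'+\mm$. It follows that $\ff B=(A:B)=\mm$. Therefore $\Sigma$ consists of a single prime, which is maximal because its residue field is finite over $k$. Thus $\oR/\ff=B/\mm=k'$.
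\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm2}]
We may suppose that $R$ is not a field.

1. Suppose first that the divisor class group of $\oR$ is infinite. Let $\Sigma$ consist of the height-one primes containing $\ff$. Then $\oR_S$ is a field or a semilocal Dedekind domain, and so it is factorial. By Nagata's theorem, $G_\Sigma$ maps onto the class group of $\oR$, and hence it is infinite. If instead this class group is finite and (F) fails, then Lemma \ref{3.6} provides a $\Sigma$ with infinite $G_\Sigma$. In both cases Lemma \ref{3.5} applies.

2. If $\oR/\ff$ is finite, we use Proposition \ref{2.1}.4. Suppose that $\oR=k'+\ff$. Then every element of $\oR\setminus\ff$ is associated in $\oR$ to an element of $1+\ff\subset R$. Hence $\oR=R\oR^\times$, and every decomposition $x=yz$ in $\oR$ of an element $x\in R$ can be rescaled by units to a decomposition in $R$. So $R^\bullet\hookrightarrow\oR^\bullet$ is a transfer homomorphism and
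\begin{equation}\label{eq3}
\mathcal L(R)=\mathcal L(\oR).
\end{equation}
Now apply Proposition \ref{2.1}.4 to $\oR$.
\end{proof}

\begin{corollary}
Let $R$ be a finitely generated domain over an algebraically closed field $k$. Then $R$ has a full system of sets of lengths if and only if it is not integrally closed or has an infinite divisor class group. If $\dim R=1$, then $R$ is factorial or has a full system.
\end{corollary}

\begin{proof}
If $\oR/\ff$ is a field, then it equals $k$, which forces $R=\oR$. Hence (F) holds precisely when $R$ is integrally closed with finite class group. For a curve, this makes the group of $k$-points of the Jacobian finitely generated. So the genus is $0$ and $R$ is a localization of $k[X]$.
\end{proof}

\section{Orders and other domains with finite residue ring}\label{4}

To prove Theorem \ref{thm1}, it remains to deal with domains for which $\oR/\ff$ is finite. The main step concerns dimension one and does not need finite generation. For one-dimensional noetherian domains, it removes the seminormality hypothesis from the second part of \cite[Theorem 4.2]{Zh19}.

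\begin{proposition}\label{4.1}
Let $R$ be a one-dimensional noetherian domain with conductor $\ff\neq0$ such that each class of $G=\Pic(R)$ contains a maximal ideal coprime to $\ff$. Suppose that some maximal ideal $\pp$ of $R$ lies below $s\ge2$ maximal ideals of $\oR$. Then every rational $q>1$ is the elasticity of an element of $R$.
\end{proposition}

\begin{proof}
Let $\OO$ be the completion of $R_\pp$ and $T$ its monoid of non-zero-divisors. Then $T/\OO^\times\cong R_\pp^\bullet/R_\pp^\times$, and this is the monoid of invertible ideals of $R$ supported at $\pp$. Let $\iota\colon T\to G$ be the class map. The nonzero elements of $R$ which lie in no maximal ideal containing $\ff$, except possibly $\pp$, form a divisor-closed submonoid. It has the same system of sets of lengths as
\[
\mathcal B=\mathcal B(G,T,\iota)
\]
by \cite[Proposition 3.4.8]{GH06}. If $G$ is infinite, we are done by Proposition \ref{2.1}.1. So let $G$ be finite. The sequence $0$ is a prime element of $\mathcal B$, and we verify the hypothesis of Lemma \ref{2.2}.

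The integral closure of $\OO$ is a product $V_1\times\dots\times V_s$ of discrete valuation rings, with valuations $\vv_j$ and uniformizers $\pi_j$. The quotient group of $T$ is the product of the multiplicative groups of their quotient fields, and $\iota$ extends to it. Every non-unit $t\in T$ satisfies $\vv_j(t)\ge1$ for all $j$. There is an $\alpha\in\N$ such that $\OO$ contains $\pi_1^\alpha V_1\times\dots\times\pi_s^\alpha V_s$. We have
\begin{equation}\label{eq4}
\min\LL_T(t)\le2\alpha\qquad\text{for all }t\in T .
\end{equation}
This is clear if some $\vv_j(t)<2\alpha$. Otherwise $t=t't''$ in $T$ with $\vv_1(t')=\vv_2(t'')=\alpha$.

\medskip\noindent
{\bf Case 1.} $|G|\ge3$.

We adapt the merging of terms that is used in \cite{FG08} to show that unions of sets of lengths are intervals. Let $d,N\in\N$ and $\beta=\alpha|G|$. Consider
\[
t=(\pi_1^\beta,\dots,\pi_s^\beta)^{N+1}
=(\pi_1^{\beta},\pi_2^{\beta N},\dots,\pi_s^{\beta N})\,(\pi_1^{\beta N},\pi_2^{\beta},\dots,\pi_s^{\beta}).
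\]
All displayed factors lie in $\mathcal B$. Hence, in $\mathcal B$, we have $k_0=\min\LL(t)\le2\beta$ and $\ell=\max\LL(t)>N$. Let $e$ be the multiple of $d$ with $\ell<e\le\ell+d$. Call $(k,S)\in\N\times\mathcal B(G)$ \emph{admissible} if $k\in\LL(St)$ and $\max\LL(St)\ge k+e$.

Since $|G|\ge3$, there is an atom $U$ of $\mathcal B(G)$ of length $3$, and $U(-U)$ has factorizations of lengths $2$ and $3$. With $j=e-\ell+k_0$, the pair $(k_0+2j,\,U^j(-U)^j)$ is admissible. Choose an admissible pair $(k,S)$ with $k$ minimal, and subject to this with $|S|$ minimal. Then
\[
k=\min\LL(St)\le 3k_0+2d\le6\beta+2d .
\]
In a factorization of $St$, at most $|S|$ atoms involve terms of $S$. The product of the others divides $t$ in $\mathcal B$, so there are at most $\ell$ of them. Thus $k+e\le|S|+\ell$, and $|S|>k$. Consequently, in a factorization of $St$ of length $k$, some atom contains two terms $g,h$ of $S$.

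Let $S'$ arise from $S$ by replacing $g$ and $h$ with the single term $g+h$. This operation turns the above atom into an atom, so $k\in\LL(S't)$. Applied to a longest factorization of $St$, it fuses at most two atoms, so $\max\LL(S't)\ge\max\LL(St)-1$. Since $(k,S')$ is not admissible, we get $\max\LL(St)=k+e$. Therefore $\ww(St)=e$ is a multiple of $d$, and $\rho(St)>N/(6\beta+2d)$. As $N$ is arbitrary, Lemma \ref{2.2} applies.

\medskip\noindent
{\bf Case 2.} $|G|\le2$.

Call $t\in T$ \emph{even} if $\iota(t)=0$, and \emph{odd} otherwise. Give even atoms of $T$ the weight $2$ and odd atoms the weight $1$. Let $\mu^+(t)$ and $\mu^-(t)$ be the largest and the smallest total weight of a factorization of $t$ in $T$. Every total weight has the parity of $t$, so
\[
h(t)=\tfrac12\big(\mu^+(t)-\mu^-(t)\big)
\]
is an integer. By \eqref{eq4}, $\mu^-(t)\le4\alpha$.

\medskip\noindent
{\bf Claim A.} For each non-unit $t\in T$, there is a non-unit $x\in\mathcal B$ with $\ww(x)=h(t)$ and $\min\LL(x)\le4\alpha$.

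\smallskip\noindent
\emph{Proof of Claim A.} If $G=0$, take $x=t$. Otherwise let $G=\{0,g\}$, $j=\mu^-(t)$, and $x=g^jt$. Give $g$ the weight $1$. When an atom of $\mathcal B$ dividing $x$ is factored in $\mathcal F(\{g\})\times T$, it consists of one even or two odd factors, and so it has weight $2$. Hence each length of $x$ equals $(j+\mu)/2$, where $\mu$ is the weight of a factorization of $t$. Conversely, by pairing odd factors, a factorization of $t$ of weight $\mu$ yields a decomposition of $x$ into $(j+\mu)/2$ non-units of $\mathcal B$. Thus $\max\LL(x)=(j+\mu^+(t))/2$. If $\mu=j$, we can pair each odd atom of $T$ with a copy of $g$, and then all factors are atoms of $\mathcal B$. Thus $\min\LL(x)=j$, and the claim follows.

\medskip\noindent
{\bf Claim B.} Let $t=u_1\cdot\ldots\cdot u_m$ with atoms $u_i$ of $T$. Let $t'\in T$ differ from $t$ only in the $j$th coordinate, and suppose that $\vv_j(t),\vv_j(t')\ge m(2\alpha+2)$. Then $t'$ has a factorization whose weight differs by at most $1$ from that of the given one.

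\smallskip\noindent
\emph{Proof of Claim B.} If $y\in T$ and $\vv_j(y)\ge\alpha$, then replacing the $j$th coordinate by any nonzero element of value at least $\alpha$ gives a non-unit of $T$.

Now let $u$ be an atom with $\vv_j(u)\ge2\alpha$, and let $u'$ differ from $u$ only in the $j$th coordinate, with $\vv_j(u')\ge2\alpha$. We show that $u'$ is an atom. Otherwise $u'=y_1y_2$ with non-units such that $\vv_j(y_1)\ge\alpha$. Changing the $j$th coordinate of $y_2$ if necessary, we obtain a non-unit $y_2'\in T$ with $\vv_j(y_2')\le\alpha$. Then $u/y_2'$ differs from $y_1$ only in the $j$th coordinate and has value at least $\alpha$ there. So it is a non-unit of $T$, a contradiction.

After renumbering, $\vv_j(u_1)\ge2\alpha$. For each $i\ge2$ with $\vv_j(u_i)\ge2\alpha+2$, divide the $j$th coordinate of $u_i$ by an even power of $\pi_j$ so that its value becomes $2\alpha$ or $2\alpha+1$. Leave the other $u_i$ unchanged. This gives atoms $u_2',\dots,u_m'$ with the same weights as before. The element $u_1'=t'/(u_2'\cdot\ldots\cdot u_m')$ differs from $u_1$ only in the $j$th coordinate, and $\vv_j(u_1')\ge2\alpha$. Hence it is an atom, and the claim follows.

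\medskip
Put $c=4\alpha(2\alpha+2)$ and
\[
\mathcal T=\{t\in T\mid \vv_1(t)\ge c\ \text{ and }\ \vv_j(t)\ge c\,\vv_1(t)\text{ for all }j\in[2,s]\}.
\]
A factorization of $t$ has at most $\vv_1(t)$ atoms, and one of minimal weight has at most $4\alpha$ atoms. So Claim B shows that, if $t,t'\in\mathcal T$ differ only in the $j$th coordinate, then
\begin{equation}\label{eq5}
|\mu^-(t)-\mu^-(t')|\le1,\qquad\text{and}\qquad |h(t)-h(t')|\le1\ \text{ if }j\ge2 .
\end{equation}
The function $h$ is unbounded on $\mathcal T$, as one sees by taking powers of any element.

We show that $h$ takes every integer value $e>c+s$ on $\mathcal T$. Assume that it omits $e$. Choose $t\in\mathcal T$ with $h(t)>e$ and $\vv_1(t)$ minimal. Let $\mathcal T_1$ be the set of elements of $\mathcal T$ with the same first coordinate as $t$. Any two of them are connected within $\mathcal T_1$ by changes of single coordinates, so $h>e$ on $\mathcal T_1$ by \eqref{eq5}. We may therefore assume that $\mu^-(t)$ is maximal on $\mathcal T_1$. Multiplying a coordinate $j\ge2$ by $\pi_j^2$ preserves the parity, and so it preserves $\mu^-$ by \eqref{eq5}. Thus we may also assume that $\vv_j(t)\ge2c\,\vv_1(t)$ for all $j\ge2$.

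A factorization of $t$ of maximal weight has at least $h(t)>e$ atoms. For each $j$, at most one of them has value larger than $\vv_j(t)/2$. So one of these atoms, say $u$, satisfies $\vv_j(u)\le\vv_j(t)/2$ for all $j\ge2$. Put $t'=t/u$. Then $\vv_1(t')\ge e>c$ and $\vv_j(t')\ge c\,\vv_1(t)$ for $j\ge2$. Hence $t'\in\mathcal T$, and replacing the first coordinate of $t'$ by that of $t$ gives an element $t''\in\mathcal T_1$. We obtain
\[
\mu^-(t')\le\mu^-(t'')+1\le\mu^-(t)+1\qquad\text{and}\qquad\mu^+(t')\ge\mu^+(t)-2 .
\]
Since $h$ is integer-valued, $h(t')\ge h(t)-1\ge e$, and therefore $h(t')>e$. This contradicts the minimality of $\vv_1(t)$.

By Claim A, every large integer is now the width of an element $x\in\mathcal B$ with $\min\LL(x)\le4\alpha$. So Lemma \ref{2.2} applies.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm1}]
If (F) fails, then $\{2b,2a\}\in\mathcal L(R)$ for all positive integers $b<a$ by Theorem \ref{thm2}, and we are done. If $R=\oR$ or $\oR=k'+\ff$ for a subfield $k'$, then the assertion follows from \eqref{eq3} and Proposition \ref{2.1}.2.

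So suppose that $\oR/\ff$ is finite and nonzero. Then $R$ is finitely generated over $\Z$, since a base field would have to be finite. If $\dim R\ge2$, then $\dv\ff=0$, and Proposition \ref{3.3} shows that
\begin{equation}\label{eq6}
\text{each residue class modulo $\ff$ contains a prime element of $\oR$.}
\end{equation}
A prime element of $\oR$ in $1+\ff$ is prime in $R$. If $\dim R=1$, then $R$ has a prime element by (D). Thus $R$ has a prime element in all cases.

\medskip\noindent
{\bf Case 1.} Every idempotent of $\oR/\ff$ lies in $R/\ff$.

Since $\oR/\ff$ is finite, there is an $N\in\N$ such that $y^N$ is idempotent modulo $\ff$ for all $y\in\oR$. Hence $y^N\in R$. Let $x\in R^\bullet$, and let $M$ be the monoid of divisors in $\oR$ of powers of $x$. Because $\oR$ is a Krull domain with finitely generated unit group, $M$ is finitely generated, say by $y_1,\dots,y_m$.

For each $r\in[0,N-1]^m$, the set of $n\in\N_0^m$ with $\prod y_i^{r_i+Nn_i}\in R$ has finitely many minimal elements by Dickson's lemma. The corresponding products, together with the $y_i^N$, generate $M\cap R$. If $y\in R$ and $x^n=yz$ with $z\in\oR$, then $z^N\in R$, so $y$ divides $x^{nN}$ in $R$. Hence $M\cap R$ is the monoid of divisors in $R$ of powers of $x$. Thus $R^\bullet$ is locally finitely generated, and Proposition \ref{2.1}.3 applies.

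\medskip\noindent
{\bf Case 2.} Some idempotent $\varepsilon$ of $\oR/\ff$ does not lie in $R/\ff$.

Then some maximal ideal of $R$ lies below two maximal ideals of $\oR$. If $\dim R=1$, the assertion follows from (D) and Proposition \ref{4.1}.

Let $\dim R\ge2$. By \eqref{eq6}, there are prime elements $z,p_1,p_2$ of $\oR$ with residues $0$, $\varepsilon$, and $1-\varepsilon$ modulo $\ff$. They are pairwise non-associated. If $\eta\in\oR^\times$ and $j\ge1$, then $\eta p_i^j\notin R$, because a power of this element has residue $\varepsilon$ or $1-\varepsilon$. So every non-unit of $R$ which divides
\[
x_N=z^2(p_1p_2)^N=(zp_1^N)(zp_2^N)\qquad(N\in\N)
\]
is divisible in $\oR$ by $z$ or by $p_1p_2$. It follows that the elements $z$, $p_1p_2$, $zp_1^N$, and $zp_2^N$ of $\ff$ are atoms of $R$, and that $\min\LL(x_N)=2$ and $\max\LL(x_N)=N+2$. Lemma \ref{2.2} completes the proof.
\end{proof}

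\end{document}
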